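\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, array}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\acc}[2]{{}^{#1}{#2}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
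\newcommand{\fa}{\mathfrak a}
\newcommand{\cyc}[1]{{\mathrm C_{#1}}}
\newcommand{\dih}[1]{{\mathrm D_{#1}}}

\begin{document}

\title[Squares of CM elliptic curves over $\Q$]{Abelian surfaces over $\Q$ geometrically isogenous to the square of a CM elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short determination, with no machine computation, of the imaginary quadratic fields $M$ with class group $\cyc2\times\cyc2$ such that the square of an elliptic curve with CM by $M$ is $\Qbar$-isogenous to an abelian surface over $\Q$. A theorem of Fit\'e and Guitart states that exactly 18 of the 24 candidate fields have this property. That statement needs a correction: we reprove it for 22 fields and disprove it for the discriminants $-312$ and $-760$, which do occur. As a result, geometrically split abelian surfaces over $\Q$ have 94 possible geometric endomorphism algebras rather than 92. The proof uses the action of isogenies on tangent spaces to reduce the problem to one about $2\times2$ matrices.
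\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ range over the abelian varieties of a given dimension over number fields of a given degree. A conjecture attributed to Coleman (see \cite{BFGR06}) predicts that only finitely many algebras $\End(A_\Qbar)$ arise. Write $\cA$ for the set of those that arise from abelian surfaces over $\Q$ which are not simple over $\Qbar$. This set is known to be finite, the essential case being due to Shafarevich \cite{Sha96}.

Call an imaginary quadratic field $M$ \emph{realizable} if some abelian surface over $\Q$ is $\Qbar$-isogenous to the square of an elliptic curve with complex multiplication (CM) by $M$. Listing $\cA$ comes down to listing the realizable fields, and these are subject to the following restriction.

\begin{theorem}[{\cite[Theorem 1.4]{FG18}}]\label{theorem: FG18}
A realizable field has class group $1$, $\cyc2$, or $\cyc2\times\cyc2$.
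\end{theorem}

Squares and Weil restrictions of elliptic curves realize all fields of the first two kinds. There are 24 fields of the third kind \cite{Arn92,Wat04}. Their discriminants are the eighteen numbers
\begin{equation}\label{eq: eighteen}
\begin{gathered}
-84,\ -120,\ -132,\ -168,\ -228,\ -280,\ -372,\ -408,\ -435,\\
-483,\ -520,\ -532,\ -595,\ -627,\ -708,\ -795,\ -1012,\ -1435,
\end{gathered}
\end{equation}
together with $-195$, $-312$, $-340$, $-555$, $-715$, and $-760$. The main theorem of Fit\'e and Guitart \cite[Theorem 1.2]{FG20} asserts that the realizable ones are exactly those in \eqref{eq: eighteen}. That assertion cannot be proved as it stands, because it is false for two fields. The correct classification is as follows.

\begin{theorem}\label{theorem: main}
An imaginary quadratic field with class group $\cyc2\times\cyc2$ is realizable if and only if its discriminant is not one of
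\begin{equation}\label{eq: four}
-195,\quad -340,\quad -555,\quad -715.
\end{equation}
\end{theorem}

Thus we prove the whole existence part of \cite[Theorem 1.2]{FG20} and four of its six non-existence claims, and we refute the claims for $-312$ and $-760$. The discrepancy comes from an inverted factor in one formula of \cite{FG20}, which we locate in Remark~\ref{remark: discrepancy}.

\begin{corollary}\label{corollary: main}
The set $\cA$ has 94 elements, namely:
\begin{enumerate}
\item[i)] $\Q\times\Q$, $\Q\times M_1$, and $M_1\times M_2$, for distinct imaginary quadratic fields $M_1,M_2$ of class number $1$;
\item[ii)] $\M_2(\Q)$, and $\M_2(M)$ for every imaginary quadratic field $M$ whose class group is $1$, $\cyc2$, or $\cyc2\times\cyc2$ and whose discriminant is not in \eqref{eq: four}.
\end{enumerate}
\end{corollary}

The only earlier treatment of the problem that we know of is \cite{FG20}. It combines a theory of $c$-representations with the classification in \cite{FKRS12} to reduce to Gross $\Q$-curves \cite{Gro80}. It then computes by machine, from Nakamura's description of their Hecke characters \cite{Nak04}, eight endomorphism algebras for each of 23 fields. None of this is needed here. Apart from the list of discriminants, our proof of Theorem~\ref{theorem: main} uses genus theory, the Galois action on CM $j$-invariants, descent up to isogeny, and textbook algebra.

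In Section~\ref{section: admissible} we normalize a tangent vector on a CM elliptic curve so that suitable isogenies from its conjugates act by square roots of divisors of the discriminant. Realizability then becomes the existence of a certain Galois stable subalgebra of $\M_2(\Qbar)$, and Hilbert symbols show that there is none for the discriminants \eqref{eq: four}. In Section~\ref{section: constructions} we write down such an algebra for each of the other twenty fields. Section~\ref{section: proofs} deduces Theorem~\ref{theorem: main} and Corollary~\ref{corollary: main}.

Several ideas are borrowed. The normalization adapts to the CM case the way in which the cocycle of a non-CM $\Q$-curve is determined by the degrees of its isogenies; see Ribet \cite{Rib92} and especially Quer \cite[Theorem 3.1]{Que00}. Isogenies attached to ideals are used for related purposes in \cite{Gro80,Nak04}. The division into cases according to the Galois action on endomorphisms follows \cite{FKRS12,FG18,FG20}, and the link between elements of order $4$ and the prime $2$ appears in \cite[Theorem 2.20]{FG20}. The last step in \S\ref{section: obstructions} is the classical obstruction to embedding a biquadratic extension in a dihedral one (see \cite{Led01}).

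\subsection*{Notations and terminology}
We view $\Qbar$ inside $\C$, write $G_k=\Gal(\Qbar/k)$, and denote complex conjugation by $c$. Galois groups act on matrices entrywise. For $a\in\Q^\times$ we put $\chi_a(\sigma)=\acc\sigma{\sqrt a}/\sqrt a$. The groups $\Hom$ and $\End$ of abelian varieties are tensored with $\Q$, and their invertible elements are called quasi-isogenies. The dihedral group of order $2n$ is $\dih n$.

We write $(x,y)$ for the quaternion algebra over $\Q$ generated by anticommuting elements with squares $x$ and $y$, and $(x,y)_p$ for the Hilbert symbol. The algebra splits over a number field $k$ if and only if $xu^2+yv^2=w^2$ has a nonzero solution in $k^3$. If it splits over a field of odd degree, then it splits over $\Q$. Results of \cite{FG20} are numbered as in the arXiv version.

\section{CM elliptic curves and admissible algebras}\label{section: admissible}

In this section and the next, $M$ is an imaginary quadratic field with class group $\cyc2\times\cyc2$. We denote its discriminant by $D$, its ring of integers by $\cO$, and its Hilbert class field by $H$. Note that $\cO^\times=\{\pm1\}$. We first translate the realizability of $M$ into linear algebra, and then derive the obstructions.

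\subsection{Genus theory: general definitions}
We recall some classical facts (see \cite[\S3, \S6]{Cox89}). The integer $D$ is a product of three prime discriminants, and their square roots generate $H$ over $\Q$. In particular, $\Gal(H/\Q)=\Gal(H/M)\times\langle c\rangle$ is abelian. The classes of the ramified primes generate the class group, which we identify with $\Gal(H/M)$ by the Artin map.

If $z\in M^\times$ and $z\cO=\fa^2$ for a fractional ideal $\fa$, we let $[z]\in\Gal(H/M)$ be the class of $\fa$. This symbol is multiplicative, and
\begin{equation}\label{eq: bracket}
[z]=[z']\quad\Longleftrightarrow\quad z/z'\in\pm(M^\times)^2.
\end{equation}
In particular $[-1]=[D]=1$.

Let $r$ be a prime dividing $D$, and let $a\in\Q^\times$ satisfy $\sqrt a\in H\setminus M$. The characters $\chi_a$ and $\chi_{aD}$ agree on $\Gal(H/M)$, and the prime of $M$ above $r$ has norm $r$. Hence $\chi_a([r])$ is the Kronecker symbol
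\begin{equation}\label{eq: kronecker}
\chi_a([r])=\left(\frac dr\right),
\end{equation}
where $d$ is whichever of the discriminants of $\Q(\sqrt a)$ and $\Q(\sqrt{aD})$ is prime to $r$. By quadratic reciprocity, for a prime $p\equiv1\pmod4$ dividing $D$ this gives
\begin{equation}\label{eq: hilbert}
\chi_p([x])=(x,D)_p\qquad\text{whenever $x\in\Q^\times$ and $[x]$ is defined.}
\end{equation}

Fix primes $r_1,r_2$ dividing $D$ such that $[r_1]$ and $[r_2]$ generate $\Gal(H/M)$. Define $\delta\colon G_\Q\to\{1,r_1,r_2,r_1r_2\}$ by
$$
[\delta(\sigma)]=\sigma|_H\quad\text{and}\quad\delta(\sigma c)=\delta(\sigma)\qquad\text{for }\sigma\in G_M.
$$
For all $\sigma,\tau\in G_\Q$ we then have
\begin{equation}\label{eq: delta}
\delta(\sigma)\delta(\tau)=m_{\sigma,\tau}^2\,\delta(\sigma\tau),\qquad\text{where }m_{\sigma,\tau}=\gcd(\delta(\sigma),\delta(\tau)).
\end{equation}

\subsection{Isogenies on tangent spaces}
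Let $E$ be an elliptic curve over the real field $F=\Q(j(\cO))$ with $E(\C)\simeq\C/\cO$. Every elliptic curve with CM by $M$ is $\Qbar$-isogenous to $E$. Homomorphisms between conjugates of $E$ will be taken over~$\Qbar$.

Let $\xi$ be a nonzero tangent vector of $E_\Qbar$ at the origin. For $\sigma\in G_\Q$, define the \emph{multiplier} of $\mu\in\Hom(\acc\sigma E,E)$ to be the number $\lambda\in\Qbar$ such that $d\mu(\acc\sigma\xi)=\lambda\xi$. Since the characteristic is zero, $\mu$ is determined by its multiplier.

\begin{lemma}\label{lemma: multipliers}
One can choose $\xi$ so that, for every $\sigma\in G_\Q$, the set of multipliers of $\Hom(\acc\sigma E,E)$ is $\sqrt{\delta(\sigma)}\,M$.
\end{lemma}

\begin{proof}
Let $\fa_\sigma$ be the ideal with $\fa_\sigma^2=\delta(\sigma)\cO$. The Artin symbol of an ideal $\fa$ sends $j(\cO)$ to $j(\fa^{-1})$ \cite[Theorem II.4.3]{Sil94}. As $c$ fixes $j(\cO)$ and every ideal class is its own inverse, we have $\acc\sigma E(\C)\simeq\C/\fa_\sigma$ for all $\sigma\in G_\Q$. The projection $\C/\fa_\sigma\to\C/\cO$ therefore gives an isogeny
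$$
\mu_\sigma\colon\acc\sigma E\longrightarrow E
$$
whose kernel is the $\fa_\sigma$-torsion. We choose $\mu_\sigma$ to depend only on $\sigma|_F$.

Here $\cO$ acts on each conjugate of $E$ so as to induce scalar multiplication on the tangent space. All isogenies are then $\cO$-linear. Moreover, $G_\Q$ preserves the ideal $\fa_\tau$, so the kernel of $\acc\sigma{\mu_\tau}$ is the $\fa_\tau$-torsion of $\acc{\sigma\tau}E$. Thus the kernel of $\mu_\sigma\circ\acc\sigma{\mu_\tau}$ consists of the points killed by $\fa_\sigma\fa_\tau=m_{\sigma,\tau}\fa_{\sigma\tau}$. Since the only automorphisms of $E$ are $\pm1$, it follows that
$$
\mu_\sigma\circ\acc\sigma{\mu_\tau}=\pm m_{\sigma,\tau}\,\mu_{\sigma\tau}.
$$

Start with a vector $\xi$ defined over $F$, and let $\lambda_\sigma$ be the multiplier of $\mu_\sigma$. Then $\lambda_\sigma\cdot\acc\sigma{\lambda_\tau}=\pm m_{\sigma,\tau}\lambda_{\sigma\tau}$. By \eqref{eq: delta}, the map $\sigma\mapsto\lambda_\sigma^2/\delta(\sigma)$ is a continuous $1$-cocycle with values in $\Qbar^\times$. By Hilbert's Theorem 90 it equals $(t/\acc\sigma t)^2$ for some $t\in\Qbar^\times$. Replacing $\xi$ by $t\xi$ multiplies $\lambda_\sigma$ by $\acc\sigma t/t$, and so turns it into $\pm\sqrt{\delta(\sigma)}$. The lemma follows because $\Hom(\acc\sigma E,E)=M\mu_\sigma$.
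\end{proof}

\subsection{Admissible algebras from squares of CM elliptic curves}
The next definition describes the image of $\End(A_\Qbar)$ in the endomorphisms of the tangent space of a surface $A$ realizing $M$.

\begin{definition}\label{def: admissible}
An $M$-subalgebra $R$ of $\M_2(\Qbar)$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $R$ is stable under $G_\Q$;
\item[(b)] the $\Q$-algebra $R^c$ of real matrices in $R$ is isomorphic to $\M_2(\Q)$;
\item[(c)] each $\sigma\in G_M$ acts on $R$ as conjugation by some $g\in R^\times$ for which $[\det g]$ is defined and equals $\sigma|_H$.
\end{enumerate}
\end{definition}

An $M$-space of vectors or matrices that is stable under $c$ is spanned by its real elements. So (a), (b), and the Skolem--Noether theorem over $\Qbar\cap\R$ show that $R=P\M_2(M)P^{-1}$ for a real matrix $P\in\GL_2(\Qbar)$. In particular, the element $g$ in (c) is unique up to $M^\times$, and $[\det g]$ does not depend on its choice.

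We will use descent in the following form.

\begin{theorem}[Weil, Ribet {\cite[Theorem 8.2]{Rib92}}]\label{theorem: descent}
Let $X$ be an abelian variety over a finite Galois extension $L$ of $\Q$. Suppose that there are quasi-isogenies $\nu_\sigma\colon\acc\sigma X\to X$ over $L$ with $\nu_\sigma\circ\acc\sigma{\nu_\tau}=\nu_{\sigma\tau}$ for all $\sigma,\tau\in\Gal(L/\Q)$. Then $X$ is isogenous to the base change of an abelian variety over $\Q$.
\end{theorem}

\begin{proposition}\label{proposition: criterion}
The following are equivalent:
\begin{enumerate}
\item[i)] $M$ is realizable.
\item[ii)] There is $P\in\GL_2(\Qbar)$ with $P^{-1}\cdot\acc\sigma P\in\sqrt{\delta(\sigma)}\,\GL_2(M)$ for all $\sigma\in G_\Q$.
\item[iii)] There is an admissible algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lemma: multipliers}, and use $(\acc\sigma\xi,0),(0,\acc\sigma\xi)$ as a basis of the tangent space of $\acc\sigma{E^2}$. Passing to tangent maps identifies the quasi-isogenies $\acc\sigma{E^2}\to E^2$ with the matrices in $\sqrt{\delta(\sigma)}\,\GL_2(M)$.

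i) $\Rightarrow$ ii). Let $A$ be defined over $\Q$ and let $\phi\colon E^2_\Qbar\to A_\Qbar$ be an isogeny. Let $P$ be the matrix of $d\phi$ with respect to a $\Q$-rational basis of the tangent space of $A$. Then $P^{-1}\cdot\acc\sigma P$ is the matrix of the quasi-isogeny $\phi^{-1}\circ\acc\sigma\phi$.

ii) $\Rightarrow$ i). Let $\nu_\sigma\colon\acc\sigma{E^2}\to E^2$ be the quasi-isogeny with matrix $P^{-1}\cdot\acc\sigma P$. The identity
\begin{equation}\label{eq: cocycle}
(P^{-1}\cdot\acc\sigma P)\cdot\acc\sigma{(P^{-1}\cdot\acc\tau P)}=P^{-1}\cdot\acc{\sigma\tau}P
\end{equation}
gives $\nu_\sigma\circ\acc\sigma{\nu_\tau}=\nu_{\sigma\tau}$. Apply Theorem~\ref{theorem: descent} over a Galois number field over which $E$, $\xi$, $P$, and the finitely many $\nu_\sigma$ are defined.

ii) $\Rightarrow$ iii). Put $R=P\M_2(M)P^{-1}$. Since $\delta(c)=1$, the $M$-span of the columns of $P$ is stable under $c$. After multiplying $P$ on the right by an element of $\GL_2(M)$, we may therefore assume that $P$ is real. This gives (b). For $\sigma\in G_\Q$ we can write $\acc\sigma P=gP/\sqrt{\delta(\sigma)}$ with $g\in R^\times$, and then
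$$
\acc\sigma{(PXP^{-1})}=g\,(P\cdot\acc\sigma X\cdot P^{-1})\,g^{-1}\qquad\text{for }X\in\M_2(M).
$$
This gives (a), and shows that $\sigma$ acts as conjugation by $g$ if $\sigma\in G_M$. In that case $\sigma$ multiplies $\det P$ by $\det g/\delta(\sigma)\in M^\times$. Some power of $\sigma$ fixes $\det P$, so this factor is a root of unity. Hence $\det g=\pm\delta(\sigma)$, which gives (c).

iii) $\Rightarrow$ ii). Write $R=P\M_2(M)P^{-1}$ with $P$ real, scaled so that $\det P=\pm1$. Let $\sigma\in G_M$ and let $g$ be as in (c). The matrices $\acc\sigma P\cdot P^{-1}$ and $g$ induce the same conjugation on $R$, so they are proportional. The first has determinant $1$, while $\det g\in\pm\delta(\sigma)(M^\times)^2$ by \eqref{eq: bracket}. Therefore
$$
P^{-1}\cdot\acc\sigma P\in\sqrt{\varepsilon(\sigma)\delta(\sigma)}\,\GL_2(M)\qquad\text{for some }\varepsilon(\sigma)\in\{\pm1\}.
$$
As $\acc{\sigma c}P=\acc\sigma P$, such a sign exists for every $\sigma\in G_\Q$. It is unique because $\sqrt{-1}\notin M$. By \eqref{eq: delta} and \eqref{eq: cocycle}, $\varepsilon$ is a continuous character, say $\varepsilon=\chi_e$ with $e\in\Q^\times$. Since $\sigma$ multiplies $\sqrt[4]e$ by $\pm\sqrt{\varepsilon(\sigma)}$, the matrix $\sqrt[4]e\,P$ satisfies ii).
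\end{proof}

\subsection{Obstructions}\label{section: obstructions}

\begin{proposition}\label{proposition: obstruction}
There is no admissible algebra if $D=-195$, $-340$, $-555$, or $-715$.
\end{proposition}

\begin{proof}
Label the primes dividing $D$ as
$$
(\ell,p,q)=(3,13,5),\quad(2,17,5),\quad(3,37,5),\quad(11,5,13),
$$
respectively. In each case $H=M(\sqrt p,\sqrt q)$ and
\begin{equation}\label{eq: symbols}
p\equiv q\equiv1\pmod4,\qquad\left(\frac\ell p\right)=1,\qquad\left(\frac qp\right)=-1.
\end{equation}

Suppose that $R$ is admissible. The entries of its elements generate a finite Galois extension $K/\Q$, whose group acts faithfully on $R$. By (c), $K$ contains $H$. Let $k$ be the fixed field of a Sylow $2$-subgroup of $\Gal(K/\Q)$ containing $c$, and put $\Gamma=\Gal(K/kM)$. Since $[k:\Q]$ is odd, $\Gamma$ maps onto $\Gal(H/M)$.

Thus $\Gamma$ is a noncyclic finite $2$-subgroup of $R^\times/M^\times\simeq\PGL_2(M)$. The finite subgroups of $\PGL_2(\C)$ are cyclic, dihedral, $A_4$, $S_4$, or $A_5$, so $\Gamma$ is dihedral. If a matrix $g$ has order $n$ in $\PGL_2(\C)$, the ratio of its eigenvalues is a primitive $n$-th root of unity $\zeta$, and
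\begin{equation}\label{eq: trace}
\Tr(g)^2=(2+\zeta+\zeta^{-1})\det g.
\end{equation}
As $\sqrt2\notin M$, there is no element of order $8$ in $\Gamma$. Hence $\Gamma$ is $\cyc2\times\cyc2$ or $\dih4$.

Choose $\sigma,\tau\in\Gamma$ with
$$
\chi_p(\sigma)=\chi_q(\tau)=1,\qquad\chi_q(\sigma)=\chi_p(\tau)=-1.
$$
Any such pair generates $\Gamma$, so a matrix over $K$ fixed by $\sigma$, $\tau$, and $c$ lies in $\M_2(k)$. Note also that if $\rho\in\Gamma$ acts on $R$ as conjugation by $g$, then $c\rho c$ acts as conjugation by $\acc cg$.

\medskip
\emph{Case 1: $\Gamma\simeq\cyc2\times\cyc2$.} Being distinct commuting involutions, $\sigma$ and $\tau$ act as conjugation by anticommuting matrices $I,J\in R^\times$ of trace zero. The group $\Gal(K/k)\simeq\Gal(H/\Q)$ is abelian, so $c$ preserves the lines $MI$ and $MJ$, and we may take $I$ and $J$ real. Then $x=I^2=-\det I$ and $y=J^2=-\det J$ are rational, and $(x,y)\simeq R^c$ is split. The matrices $\sqrt p\,I$ and $\sqrt q\,J$ are fixed by $\sigma$, $\tau$, and $c$. Hence $(px,qy)$ splits over $k$, and therefore over $\Q$.

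By (c) we have $[x]=\sigma|_H$ and $[y]=\tau|_H$, so \eqref{eq: hilbert} gives $(x,D)_p=1$ and $(y,D)_p=-1$. The first equality says that $x$ is $1$ or $D$ modulo squares in $\Q_p^\times$. The second excludes $D$, because $(x,y)_p=1$. Thus $x$ is a square in $\Q_p$. In the same way, $y$ is a square in $\Q_q$.

The squarefree part of $y$ divides $D$ and is prime to $q$, so it divides $\ell p$. By \eqref{eq: symbols} we get $(p,y)_p=1$, and then
$$
(px,qy)_p=(p,q)_p\,(p,y)_p=-1.
$$
This contradicts the splitting of $(px,qy)$.

\medskip
\emph{Case 2: $\Gamma\simeq\dih4$.} By \eqref{eq: trace}, an element of order $4$ acts as conjugation by a matrix that can be scaled to have trace $2$ and determinant $2$. This matrix is $1+I$ with $\Tr I=0$ and $I^2=-1$. By (c) the symbol $[2]$ is defined, so $D$ is even. Hence $D=-340$, $p=17$, and $q=5$. Since $\chi_{17}([2])=1$ and $\chi_5([2])=-1$, we may take this element of order $4$ as $\sigma$. Then $\sigma^2$ and $\sigma^{-1}$ act as conjugation by $I$ and $1-I$.

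The element $\tau$ is an involution inverting $\sigma$. It acts as conjugation by some $J\in R^\times$ of trace zero with $J(1+I)J^{-1}\in M^\times(1-I)$, and comparing traces gives $JI=-IJ$. By (c) and \eqref{eq: bracket} we can scale $J$ so that $y=J^2$ is rational.

As $H/\Q$ is abelian, $c\rho c\in\{\rho,\sigma^2\rho\}$ for every $\rho\in\Gamma$. Thus $1+\acc cI$ is proportional to $1\pm I$, and $\acc cJ$ is proportional to $J$ or $IJ$. Comparing traces in the first relation and determinants in the second, we find
$$
\acc cI=\pm I,\qquad\acc cJ=I^nJ\quad\text{for some }n\in\{0,1,2,3\}.
$$

Suppose that $\acc cI=-I$. Since $(1-I)I=1+I$, the matrices $\sqrt D\,I$ and $(1+I)^nJ$ are real. They anticommute and have squares $-D$ and $2^ny$, so $R^c\simeq(-D,2^ny)$. But \eqref{eq: hilbert} gives $(-D,2^ny)_{17}=\chi_{17}(\sigma^n\tau)=-1$, contrary to (b).

Suppose that $\acc cI=I$. Then $c^2=1$ forces $\acc cJ=\pm J$. The matrix $I_0=\sqrt{17}\,I$ is fixed by $\sigma$, $\tau$, and $c$, so it lies in $\M_2(k)$. Choose $J_0\in\GL_2(k)$ conjugating $I_0$ to $-I_0$, and put $\theta=JJ_0$. This matrix commutes with $I$, and $\det\theta\in k^\times$. From $\acc\sigma J=(1+I)J(1+I)^{-1}=IJ$ we get
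$$
\acc\sigma\theta=I\theta,\qquad\acc\tau\theta=\theta,\qquad\acc c\theta=\pm\theta.
$$
So $\sqrt5\,\theta^2$ lies in $\M_2(k)$ and commutes with $I_0$. It therefore equals $u+vI_0$ for some $u,v\in k$, and taking determinants gives
$$
5(\det\theta)^2=u^2+17v^2.
$$
Hence $(5,-17)$ splits over $k$, and so over $\Q$. This is false, since $(5,-17)_{17}=-1$.
\end{proof}

\section{Construction of admissible algebras}\label{section: constructions}

We now run the two cases of the last proof backwards. Let $I,J\in\GL_2(\Qbar)$ be anticommuting matrices with rational squares. They have trace zero, the matrices $1,I,J,IJ$ form a basis of $\M_2(\Qbar)$, and their $M$-span is an algebra, which we denote by $M\langle I,J\rangle$. If $I$ and $J$ are real, then $M\langle I,J\rangle^c\simeq(I^2,J^2)$.

\subsection{Algebras with an action of $\cyc2\times\cyc2$}

\begin{lemma}\label{lemma: klein}
Let $a,b$ be positive integers with $\sqrt a,\sqrt b\in H$, and let $x,y$ be squarefree divisors of $D$, of either sign, such that
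\begin{equation}\label{eq: dual}
\chi_a([x])=\chi_b([y])=1,\qquad\chi_a([y])=\chi_b([x])=-1.
\end{equation}
If $(x,y)$ and $(ax,by)$ are split, then there is an admissible algebra.
\end{lemma}

\begin{proof}
Choose anticommuting $I_0,J_0\in\M_2(\Q)$ with squares $ax$ and $by$. Put $I=I_0/\sqrt a$, $J=J_0/\sqrt b$, and $R=M\langle I,J\rangle$. Then $R$ is Galois stable and $R^c\simeq(x,y)$ is split. By \eqref{eq: dual}, every $\sigma\in G_M$ satisfies $\sigma|_H=[x]^m[y]^n$ for some $m,n$, and it then sends $I$ to $(-1)^nI$ and $J$ to $(-1)^mJ$. So it acts as conjugation by $I^mJ^n$, whose determinant is $\pm x^my^n$.
\end{proof}

\begin{proposition}\label{proposition: eighteen}
There is an admissible algebra for every $D$ in \eqref{eq: eighteen}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma: klein} with the values in Table~\ref{table}. The table lists primes $r,s$ with $[x]=[r]$ and $[y]=[s]$, as one sees from $[-1]=[D]=1$. By \eqref{eq: kronecker}, condition \eqref{eq: dual} then amounts to four Kronecker symbols. In the first row, for instance, they are
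$$
\left(\frac{-3}7\right)=\left(\frac{-7}2\right)=1,\qquad\left(\frac{-3}2\right)=\left(\frac{12}7\right)=-1.
$$
The last two columns give points on the conics of $(x,y)$ and $(ax,by)$, with square factors removed from $ax$ and $by$. When $a=x$, the second algebra is split because $ax$ is a square.
\end{proof}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{4pt}
$$
\begin{array}{l|c|c|c|c|c}
D & a,\ b & x,\ y & r,\ s & (x,y)\text{ splits} & (ax,by)\text{ splits}\\ \hline
-84=-4\cdot3\cdot7 & 7,\ 3 & 7,\ 2 & 7,\ 2 & 7+2=3^2 & a=x\\
-120=-8\cdot3\cdot5 & 10,\ 5 & 10,\ 6 & 3,\ 5 & 10+6=4^2 & a=x\\
-132=-4\cdot3\cdot11 & 3,\ 33 & 3,\ -2 & 3,\ 2 & 3-2=1 & a=x\\
-168=-8\cdot3\cdot7 & 21,\ 14 & -3,\ 7 & 3,\ 7 & -3+7=2^2 & -7+2\cdot2^2=1\\
-228=-4\cdot3\cdot19 & 19,\ 57 & 19,\ -2 & 19,\ 2 & 19-2\cdot3^2=1 & a=x\\
-280=-8\cdot5\cdot7 & 5,\ 2 & 14,\ -10 & 5,\ 7 & 14-10=2^2 & 70-5\cdot3^2=5^2\\
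-372=-4\cdot3\cdot31 & 31,\ 3 & 31,\ 2 & 31,\ 2 & 31+2\cdot3^2=7^2 & a=x\\
-408=-8\cdot3\cdot17 & 34,\ 17 & 34,\ 2 & 3,\ 2 & 34+2=6^2 & a=x\\
-435=-3\cdot5\cdot29 & 145,\ 29 & 145,\ 5 & 3,\ 5 & 145+5\cdot4^2=15^2 & a=x\\
-483=-3\cdot7\cdot23 & 21,\ 161 & -3,\ 7 & 3,\ 7 & -3+7=2^2 & -7+23=4^2\\
-520=-8\cdot5\cdot13 & 65,\ 13 & 65,\ -10 & 2,\ 13 & 65-10\cdot2^2=5^2 & a=x\\
-532=-4\cdot7\cdot19 & 7,\ 19 & 7,\ 2 & 7,\ 2 & 7+2=3^2 & a=x\\
-595=-5\cdot7\cdot17 & 85,\ 17 & 85,\ 35 & 7,\ 17 & 85+35\cdot2^2=15^2 & a=x\\
-627=-3\cdot11\cdot19 & 57,\ 209 & -3,\ 19 & 3,\ 19 & -3+19=4^2 & -19+11\cdot2^2=5^2\\
-708=-4\cdot3\cdot59 & 3,\ 177 & 3,\ -2 & 3,\ 2 & 3-2=1 & a=x\\
-795=-3\cdot5\cdot53 & 265,\ 53 & 265,\ 15 & 3,\ 53 & 265+15\cdot3^2=20^2 & a=x\\
-1012=-4\cdot11\cdot23 & 23,\ 11 & 23,\ 2 & 23,\ 2 & 23+2=5^2 & a=x\\
-1435=-5\cdot7\cdot41 & 205,\ 41 & 205,\ 5 & 7,\ 5 & 205+5\cdot2^2=15^2 & a=x
\end{array}
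$$
\caption{Data for Lemma~\ref{lemma: klein}.}\label{table}
\end{table}

\subsection{Algebras with an action of $\dih4$}

\begin{proposition}\label{proposition: two}
There is an admissible algebra for $D=-312$ and for $D=-760$.
\end{proposition}

\begin{proof}
Write $D=-8N$ and $N=\ell p$, with $(\ell,p)=(3,13)$ and $(19,5)$, respectively. Then $M=\Q(\sqrt{-2N})$ and $H=M(\sqrt2,\sqrt p)$. We have $-N\equiv1$, $p\equiv5$, and $\ell\equiv3\pmod8$, and $p$ is a square modulo $\ell$. Since $[2p]=[\ell]$, formula \eqref{eq: kronecker} gives
\begin{equation}\label{eq: classes}
\chi_2([2])=\chi_p([2p])=1,\qquad\chi_p([2])=\chi_2([2p])=-1.
\end{equation}

Consider the rational matrices
$$
I_0=\begin{pmatrix}0&N\\1&0\end{pmatrix},\qquad
J_0=\begin{pmatrix}0&-N\\1&0\end{pmatrix},\qquad
\alpha=\begin{cases}13+2I_0&\text{if }N=39,\\10+I_0&\text{if }N=95.\end{cases}
$$
The first two anticommute and have squares $N$ and $-N$. The third has determinant $p$ and positive eigenvalues. Let $\theta$ be the square root of $\alpha/\sqrt p$ in $\R[I_0]\simeq\R\times\R$ with positive eigenvalues. It has algebraic entries and determinant $1$. Conjugation by $J_0$ exchanges the two factors of $\R[I_0]$, so $J_0\theta=\theta^{-1}J_0$. Define
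$$
I=\frac{I_0}{\sqrt{-N}},\qquad J=\sqrt{2/\ell}\;\theta J_0.
$$
Then $I^2=-1$, $J^2=-2p$, and $IJ=-JI$. We check that $R=M\langle I,J\rangle$ is admissible.

(a) Let $\sigma\in G_\Q$. The element $\acc\sigma\theta\cdot\theta^{-1}$ of $\Qbar[I_0]\simeq\Qbar\times\Qbar$ has determinant $1$ and square $\chi_p(\sigma)$. It is therefore $\pm1$ if $\chi_p(\sigma)=1$, and $\pm I$ otherwise. Consequently there are integers $m,n\geq0$ such that
\begin{equation}\label{eq: action}
\acc\sigma I=(-1)^nI,\quad\acc\sigma J=I^mJ,\qquad(-1)^n=\chi_{-N}(\sigma),\quad(-1)^m=\chi_p(\sigma).
\end{equation}
In particular, $R$ is Galois stable.

(b) The algebra $R$ is also generated over $M$ by the real matrices $\sqrt2\,I_0=\pm\sqrt{-2N}\,I$ and $J$. Hence $R^c\simeq(2N,-2p)$, which is $(78,-26)$ or $(190,-10)$. Both are split:
$$
78\cdot3^2-26=26^2,\qquad190-10\cdot3^2=10^2.
$$

(c) Conjugation by $1+I$ fixes $I$ and sends $J$ to $IJ$. Conjugation by $J$ sends $I$ to $-I$ and fixes $J$. So by \eqref{eq: action}, an element $\sigma\in G_M$ acts as conjugation by $g=(1+I)^mJ^n$, and $\det g=2^m(2p)^n$. As $\chi_{-N}=\chi_2$ on $G_M$, we obtain from \eqref{eq: classes} that
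$$
\chi_2([\det g])=(-1)^n=\chi_2(\sigma),\qquad\chi_p([\det g])=(-1)^m=\chi_p(\sigma).
$$
Hence $[\det g]=\sigma|_H$.
\end{proof}

\section{Proof of the main theorems}\label{section: proofs}

\subsubsection*{Proof of Theorem~\ref{theorem: main}}
By Proposition~\ref{proposition: criterion}, a field with class group $\cyc2\times\cyc2$ is realizable exactly when it has an admissible algebra. Proposition~\ref{proposition: obstruction} shows that there is none for the four discriminants \eqref{eq: four}. Propositions~\ref{proposition: eighteen} and~\ref{proposition: two} provide one for each of the other twenty. \qed

\begin{remark}\label{remark: discrepancy}
In Proposition~\ref{proposition: two} the group $G_M$ acts on $R$ through $\dih4$. This does not conflict with the computations in \cite[\S3]{FG20}, which concern surfaces whose endomorphisms are all defined over $H$. The conflict is with the exclusion of $\dih4$ and $\dih6$, which rests on \cite[Theorem 2.27]{FG20}. In the notation used there, that theorem asserts that $c_{E^*}^N(\bar\tau,\bar\tau)=\pm1$. By \cite[Remark 2.1]{FG20} one has
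$$
\varrho_V(t)^{-1}=\varrho_V(t^{-1})\,c_{E^*}^N(\bar\tau,\bar\tau)^{-1}.
$$
However, in the proof of that theorem, the first line of the computation of $\varrho_V(t)\varrho_V(s)\varrho_V(t)^{-1}$ carries this cocycle value with exponent $+1$. With the exponent $-1$, the factor $c_{E^*}^N(\bar\tau,\bar\tau)^2$ in the last line of the computation disappears, and no condition on $c_{E^*}^N(\bar\tau,\bar\tau)$ remains. The non-existence argument in \cite{FG20} for the four fields \eqref{eq: four} also passes through this step, whereas Proposition~\ref{proposition: obstruction} is independent of it.
\end{remark}

\subsubsection*{Proof of Corollary~\ref{corollary: main}}
We count as in \cite[\S4]{FG20}. Let $A$ be an abelian surface over $\Q$ with $A_\Qbar$ isogenous to $E_1\times E_2$.

Suppose that $E_1$ and $E_2$ are not isogenous. If $E_i$ has CM, then $A_\Qbar$ contains exactly one elliptic curve with that CM field. This curve is Galois stable, hence defined over $\Q$, and so the field is one of the nine of class number $1$. Products of elliptic curves over $\Q$ realize all the resulting $1+9+\binom92=46$ algebras.

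Suppose that $E_1$ and $E_2$ are isogenous. Then $\End(A_\Qbar)$ is either $\M_2(\Q)$, which occurs, or $\M_2(M)$ with $M$ realizable. The 9 fields of class number $1$ are realized by squares of elliptic curves over $\Q$. The 18 fields of class number $2$ (see \cite{Wat04}) are realized by Weil restrictions from the quadratic field $\Q(j(\cO))$. By Theorems~\ref{theorem: FG18} and~\ref{theorem: main} there are exactly 20 further realizable fields. This gives $1+9+18+20=48$ algebras, and $94$ in all. \qed

\subsubsection*{An open problem}
Fit\'e, Florit, and Guitart \cite{FFG22} study which elements of $\cA$ come from Jacobians. Their upper bound takes from \cite{FG20} both the list of fields and the exclusion of $\dih4$ and $\dih6$, so it should be re-examined in those cases. In particular, our construction does not address the following.

\begin{question}
Is either of the fields of discriminant $-312$ and $-760$ realized by the Jacobian of a genus $2$ curve over $\Q$?
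\end{question}

\end{document}
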